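\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*),leftmargin=*}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\CVCYC}{\mathcal{C}\mathrm{vcy}}
\newcommand{\fold}[1]{d_{#1\text{-}\mathrm{fol}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}
\title{Almost equivariant maps for td-groups via markers}
\author{Claude}
\date{Autonomous unpublished manuscript}

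\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Bartels and L\"uck on almost
  equivariant maps for td-groups acting on $\CAT(0)$-spaces. The maps are
  defined by a formula involving markers placed along geodesics, without a
  flow and without long thin covers. The proof also shows that their
  technical assumption on periodic geodesics is unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

The Farrell--Jones conjecture~\cite{FJ} describes the K- and L-theory of a
group ring in terms of the virtually cyclic subgroups of the group. The
geometric part of its proof for $\CAT(0)$-groups~\cite{BL-flow} produces maps
from large balls to complexes of bounded dimension that almost commute with
the group action. Bartels and L\"uck~\cite[Thm.~1.2]{BL} constructed such maps
for totally disconnected groups and applied them to the K-theory of Hecke
algebras~\cite{BL-K}. Their theorem has an extra hypothesis on the stabilizers
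of periodic geodesics~\cite[Assum.~2.7]{BL}, which was verified for several
classes of actions on buildings in~\cite{BL,BLW}.

Here we reprove this theorem by a direct construction that does not need the
hypothesis. Apart from elementary $\CAT(0)$-geometry we use only the classical
dimension theory listed in Appendix~\ref{app:dim}.

\subsection{The setup}\label{subsec:setup}

Let $G$ be a locally compact second countable Hausdorff group, for instance a
td-group. Let $d_G$ be a proper left invariant metric inducing its topology.
Let $(X,d)$ be a locally compact $\CAT(0)$-space of covering dimension
$n<\infty$, on which $G$ acts continuously, isometrically, properly,
cocompactly and smoothly. Smooth means that the stabilizers $G_p$ are open.
Cocompactness makes $X$ complete, so closed balls in $X$ are
compact~\cite[I.3.7]{BH}. By properness and smoothness, every orbit meets
every ball in a finite set.

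We write $B_R(v)$ for the closed ball of radius $R$ about $v$. Choose
$b\in X$, put $B_R:=B_R(b)$, and let $\pi_R\colon X\to B_R$ be the radial
projection. A closed subgroup of $G$ belongs to $\CVCYC$ if it is compact or
has a compact open normal subgroup with quotient $\IZ$.

\subsection{The space $J^N_\calv(G)^\wedge$ and its foliated distance}

The following notions are those of~\cite{BL}. For a set $\calv$ of closed
subgroups, $J^N_\calv(G)^\wedge$ is the join of $N+1$ copies of
$G\times\calv$. Its points are written
$z=[t_0(g_0,V_0),\dots,t_N(g_N,V_N)]$ with $t_i\ge0$ and $\sum t_i=1$, where
$(g_i,V_i)$ is disregarded if $t_i=0$. The group acts by left multiplication
on the $g_i$.

For $g,g'\in G$ the notation $\fold{V}(g,g')<(\beta,\eta)$ means that some
$v\in V$ satisfies $d_G(e,v)<\beta$ and $d_G(gv,g')<\eta$. This relation is
left invariant. For points $z,z'$ of the join,
$\fold{J}(z,z')<(\beta,\eta,\epsilon)$ means that for every $i$ we have
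$|t_i-t_i'|<\epsilon$ and
\[
  \max\{t_i,t_i'\}\ge\epsilon \quad\Longrightarrow\quad
  V_i=V_i' \ \text{ and } \ \fold{V_i}(g_i,g_i')<(\beta,\eta).
\]

\subsection{Statement of main result}

\begin{theorem}[Main Theorem]\label{thm:main}
  Put $N:=20n+9$. Given a compact set $M\subseteq G$ and $\epsilon>0$, one can
  choose $\beta>0$ and a finite set $\calv\subseteq\CVCYC$ so that the
  following holds. For any $\eta,L>0$ there exist $R,\rho>0$ and a map of sets
  $f\colon X\to J^N_\calv(G)^\wedge$ with
  \begin{enumerate}
  \item\label{main:G} $\fold{J}(f(gx),gf(x))<(\beta,\eta,\epsilon)$ whenever
    $g\in M$ and $x\in B_{R+L}$;
  \item\label{main:pi} $\fold{J}(f(x),f(\pi_{R'}(x)))<(\beta,\eta,\epsilon)$
    whenever $x\in X$ and $R'\ge R$;
  \item\label{main:rho} $\fold{J}(f(x),f(x'))<(\beta,\eta,\epsilon)$ whenever
    $d(x,x')<\rho$.
  \end{enumerate}
\end{theorem}

This contains~\cite[Thm.~1.2]{BL}, with the same order of quantifiers.

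\begin{remark}[Strategy of the proof]
  We work in the space $\call$ of oriented, unparametrized geodesics. A marker
  on a geodesic $\lambda$ is a pair $(g,U)$, where $U$ is one of finitely many
  small open subsets of $\call$ and $g^{-1}\lambda\in U$. We picture it at the
  point $gb$. A greedy selection gives $2n+1$ collections of sets $U$ such that
  every point of every geodesic is near a marker, while nearby markers from
  one collection have the same $U$. Two such markers differ, up to a small
  error, by an element of a covirtually cyclic group. The coordinates of
  $f(x)$ record the best marker from each collection in each of nine windows
  on $[b,x]$, far away from $b$. A tenth window takes care of points $x$ too
  close to $b$.
\end{remark}

\begin{remark}[Relation to earlier work]
  The proof in~\cite{BL} passes through the flow space of~\cite{BL-flow}. It
  extracts long thin covers from the proofs of Kasprowski and
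  R\"uping~\cite{KR}, who simplified~\cite{BLR}. It then colors these covers
  by subdividing their nerves, constructs partitions of unity that vary slowly
  along the flow, and combines the estimates by triangle inequalities for
  foliated distances. These steps are replaced here by
  Proposition~\ref{prop:markers} and the formula~\eqref{eq:score}.

  Several ideas are borrowed. Greedy packing combined with induction on
  dimension is due to Bartels and Sauer, see~\cite{KR}. Our version is closest
  to~\cite[Sec.~1]{Bartels}, where, for discrete groups, the flow is already
  replaced by orbit points near geodesics and periodic geodesics need no
  separate cover. Related marker lemmas are used in topological dynamics, see
  for example~\cite{Szabo}. The use of convexity far from the base point
  follows~\cite{BL-flow}. Proposition~\ref{prop:local} is modeled on the local
  structure result of~\cite{BL}, and bounding the dimension of an orbit space
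  by truncating geodesics is also taken from there. Lemma~\ref{lem:conj} is a
  form of a lemma of Caprace, Reid and Willis~\cite[Lem.~3.3]{CRW}, which rests
  on Willis's tidying procedure~\cite{Willis}. We prove it by counting orbits,
  in the spirit of M\"oller~\cite{Moeller}.
\end{remark}

\begin{remark}[About the assumption in~\cite{BL}]
  Whether the theorem holds without Assumption~2.7 was left open
  in~\cite[Rem.~1.6]{BL}. Lemma~\ref{lem:conj} takes its place; we do not claim
  that the assumption itself always holds. Bartels, L\"uck and
  Witzel~\cite{BLW} ask whether every td-group with an action as in
  Subsection~\ref{subsec:setup} satisfies the $\CVCYC$-Farrell--Jones
  conjecture. They note that the proof of~\cite[Thm.~5.15]{BL-K} needs nothing
  about $G$ beyond the almost equivariant maps. Together with their
  observation, which we do not re-examine, Theorem~\ref{thm:main} gives a
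  positive answer.
\end{remark}

\tableofcontents

\section{The space of geodesics $\call$}\label{sec:L}

Fix $r>1$ with $G\cdot B_{r-1}=X$. Put $K:=G_b$, and for $t\ge0$ put
\[
  Q_t:=\{g\in G\mid d(b,gb)\le t\}.
\]
The set $Q_t$ is compact and symmetric, contains $e$, and satisfies
$KQ_tK=Q_t$. We will use the convexity of the metric~\cite[II.2.2]{BH}: if
$c,c'\colon[0,1]\to X$ parametrize segments with constant speed, then
\begin{equation}\label{eq:convex}
  d(c(t),c'(t))\le(1-t)\,d(c(0),c'(0))+t\,d(c(1),c'(1)).
\end{equation}

\subsection{Construction of $\call$}

A \emph{geodesic} is an isometric embedding $c\colon I\to X$ of a non-empty
closed interval, taken up to translation of the parameter. So it is a point or
an oriented segment, ray or line. Let $\call$ be the set of geodesics, and let
$[y,x]\in\call$ be the segment from $y$ to $x$. The \emph{ordered pairs} of
$\lambda\in\call$ are the pairs $(c(t),c(t'))$ with $t\le t'$. They form a
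closed set $P(\lambda)\subseteq X\times X$, which determines $\lambda$.

Give $X\times X$ the maximum metric and define
\[
  u_\lambda(z):=\min\{1,d(z,P(\lambda))\},\qquad
  d_\call(\lambda,\lambda'):=\sup_{z\in X\times X}
  \frac{|u_\lambda(z)-u_{\lambda'}(z)|}{1+d(z,(b,b))}.
\]
This is a $K$-invariant metric on $\call$. Convergence in it is locally uniform
convergence of the $1$-Lipschitz functions $u_\lambda$. Since
$u_{g\lambda}(z)=u_\lambda(g^{-1}z)$, the action of $G$ on $\call$ is
continuous. Let $C\subseteq\call$ consist of the geodesics that meet
$B_{r-1}$. Then $G\cdot C=\call$.

\subsection{Basic facts about $\call$}

Let $s\ge1$ and $v\in X$. Two geodesics are \emph{$s$-close at $v$} if every
ordered pair of either one that lies in $B_s(v)\times B_s(v)$ is within $1/s$
of an ordered pair of the other.

\begin{lemma}\label{lem:close}
  If $\lambda,\lambda'$ are $s$-close at $gb$, then
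  $d_\call(g^{-1}\lambda,g^{-1}\lambda')\le1/s$.
\end{lemma}

\begin{proof}
  We may take $g=e$. Let $z\in B_{s-1}\times B_{s-1}$. If $u_\lambda(z)<1$, a
  point of $P(\lambda)$ nearest to $z$ lies in $B_s\times B_s$. Hence
  $u_{\lambda'}(z)\le u_\lambda(z)+1/s$, which also holds if $u_\lambda(z)=1$.
  The roles of $\lambda$ and $\lambda'$ are symmetric. For all other $z$ the
  denominator in the definition of $d_\call$ exceeds $s$.
\end{proof}

\begin{lemma}\label{lem:C}
  The set $C$ is compact, so $\call=G\cdot C$ is separable. For $s\ge r$ the
  $K$-map $\tau_s\colon C\to X\times X$ that sends $\lambda$ to its first and
  last point in $B_s$ is continuous. Its fibers have diameter at most $1/s$.
\end{lemma}

\begin{proof}
  Given a sequence $\lambda_m$ in $C$, choose parametrizations
  $c_m\colon I_m\to X$ with $0\in I_m$ and $c_m(0)\in B_{r-1}$. Extend them to
  $\IR$ so that they are constant beyond each end of $I_m$. By Arzel\`a--Ascoli
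  we can pass to a subsequence for which the ends of $I_m$ converge in
  $[-\infty,\infty]$ and the $c_m$ converge locally uniformly. The limit is the
  extension of a parametrization $c\colon I\to X$ of some $\lambda\in C$.
  Points of these geodesics in $B_s$ have parameters in $[-s-r,s+r]$. So for
  each $s$, almost all $\lambda_m$ are $s$-close to $\lambda$ at $b$. Thus
  $\lambda_m\to\lambda$ by Lemma~\ref{lem:close}, and $C$ is compact.

  For continuity it suffices to show $\tau_s(\lambda_m)\to\tau_s(\lambda)$ for
  such a subsequence. Write $\{t\in I\mid c(t)\in B_s\}=[t^-,t^+]$, and define
  $t_m^\pm$ likewise. The $t_m^\pm$ are bounded, and their accumulation points
  lie in $[t^-,t^+]$. The function $d(b,c(t))$ is convex on $I$ and smaller
  than $s$ at $0$, hence smaller than $s$ on $(t^-,t^+)$. So each point of
  $(t^-,t^+)$ lies in $[t_m^-,t_m^+]$ for large $m$. Therefore
  $t_m^\pm\to t^\pm$, as required.

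  Geodesics in one fiber of $\tau_s$ have the same ordered pairs in
  $B_s\times B_s$, so Lemma~\ref{lem:close} bounds their distance.
\end{proof}

\section{Two properties of the space of geodesics}\label{sec:two}

The Main Theorem will be deduced from two propositions, which are proved in
Sections~\ref{sec:markers} and~\ref{sec:local}. In both, $Q=Q_t$ for an
arbitrary $t>0$.

\begin{proposition}[Markers]\label{prop:markers}
  Let $\calw$ be a collection of open subsets of $\call$ that covers $C$. Then
  there are finite non-empty collections $\calu_0,\dots,\calu_{2n}$ of open
  subsets of $\call$ such that
  \begin{enumerate}
  \item\label{markers:small} each $U\in\calu_k$ lies in a member of $\calw$;
  \item\label{markers:sep} $U\cap QU'=\emptyset$ for distinct $U,U'$ in the
    same $\calu_k$;
  \item\label{markers:cover} the sets $QU$, for $U\in\bigcup_k\calu_k$, cover
    $C$.
  \end{enumerate}
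\end{proposition}

\begin{proposition}[Local structure]\label{prop:local}
  There are $\beta>0$ and a finite set $\calv\subseteq\CVCYC$, depending on
  $Q$, such that for any $\eta>0$ and $\lambda\in C$ there are an open
  neighborhood $W$ of $\lambda$, an element $a\in G$ and a group $V\in\calv$
  with the following properties.
  \begin{enumerate}
  \item\label{local:near} Every geodesic in $W$ meets $B_r$.
  \item\label{local:fol} If $q\in Q$ and $W\cap qW\ne\emptyset$, then
    $\fold{V}(a,qa)<(\beta,\eta)$.
  \end{enumerate}
\end{proposition}

\section{Construction of the map}\label{sec:map}

In this section we prove Theorem~\ref{thm:main}, assuming
Propositions~\ref{prop:markers} and~\ref{prop:local}.

\subsection{Choice of constants}

Let $M$ and $\epsilon$ be given. Put $\gamma:=\epsilon/(N+3)$. Choose
$\alpha>0$ with $M\subseteq Q_\alpha$, and then $\ell\ge4r$ with
$\alpha/\ell\le\gamma/2$. Put $Q:=Q_{3\ell}$ and take $\beta$ and $\calv$ from
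Proposition~\ref{prop:local}.

Next let $\eta$ and $L$ be given. Apply Proposition~\ref{prop:markers} to the
neighborhoods $W$ from Proposition~\ref{prop:local}. For each
$U\in\bigcup_k\calu_k$ choose one such $W$ containing it, and write $a_U$ and
$V_U$ for the associated element and group. Define
\[
  \psi_U(\lambda):=\min\{1,\kappa\cdot d_\call(\lambda,\call\setminus U)\},
\]
where the distance to the empty set is $\infty$ and $\kappa>0$ is so large that
\begin{equation}\label{eq:cover}
  C\subseteq\bigcup\nolimits_U Q\cdot\psi_U^{-1}(1).
\end{equation}
Such a $\kappa$ exists because $C$ is compact and the open sets
$\bigcup_UQ\cdot\{\lambda\mid d_\call(\lambda,\call\setminus U)>1/\kappa\}$
increase to $\bigcup_UQU$ as $\kappa\to\infty$. The function $\psi_U$ is
$\kappa$-Lipschitz and vanishes outside $U$.

Choose $s\ge1$ with $\kappa/s\le\gamma/2$ and put $\rho:=1/s$. Finally put
$R:=T+10\ell+s$, where $T>0$ is so large that
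\begin{equation}\label{eq:T}
  \alpha\cdot\Big(1-\frac{T-\alpha-s}{R+L+\alpha}\Big)\le\frac1s.
\end{equation}
This is possible since the fraction tends to $1$ as $T\to\infty$.

\subsection{Scores of markers}

Define ten windows $\theta_j\colon\IR\to[0,1]$ by
\[
  \theta_j(t):=\max\Big\{0,\,1-\frac{|t-T-j\ell|}{\ell}\Big\}
  \quad(1\le j\le9),\qquad
  \theta_0(t):=\theta_9\big(\max\{t,T+9\ell\}\big).
\]
All of them are $1/\ell$-Lipschitz and vanish for $t\ge T+10\ell$. The
functions $\theta_1,\dots,\theta_9$ vanish for $t\le T$ and sum to $1$ on
$[T+\ell,T+9\ell]$. The function $\theta_0$ equals $1$ for $t\le T+9\ell$.

For $y,x\in X$ put $\sigma_0(y,x):=[x,x]$ and $\sigma_j(y,x):=[y,x]$ for
$1\le j\le9$. The \emph{$j$-score} at $(y,x)$ of a pair
$(g,U)\in G\times\calu_k$ is
\begin{equation}\label{eq:score}
  \psi_U\big(g^{-1}\sigma_j(y,x)\big)\cdot\theta_j\big(d(y,gb)\big)\in[0,1].
\end{equation}
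It is continuous and compactly supported as a function of $g$. So it has a
maximum over $G\times\calu_k$, which we call $w_{k,j}(y,x)$. There are
$10(2n+1)=N+1$ indices $(k,j)$, and we use them to label the factors of the
join.

\begin{lemma}[Markers exist]\label{lem:exist}
  For all $y,x\in X$ we have $\sum_{k,j}w_{k,j}(y,x)\ge1$.
\end{lemma}

\begin{proof}
  If $d(y,x)\le T+5\ell$, put $\sigma:=[x,x]$ and $p:=x$. Otherwise put
  $\sigma:=[y,x]$ and let $p$ be its point at distance $T+5\ell$ from $y$.
  Choose $h\in G$ with $d(hb,p)\le r-1$. Then $h^{-1}\sigma\in C$.
  By~\eqref{eq:cover} there are $q\in Q$ and $U$ such that $g:=hq$ satisfies
  $\psi_U(g^{-1}\sigma)=1$. Moreover $d(gb,p)\le3\ell+r\le4\ell$. In the first
  case $d(y,gb)\le T+9\ell$, so $(g,U)$ has $0$-score $1$. In the second case
  $d(y,gb)\in[T+\ell,T+9\ell]$, so its $j$-scores for $1\le j\le9$ sum to $1$.
\end{proof}

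\begin{lemma}[Markers in one window agree]\label{lem:agree}
  If $(g,U),(g',U')\in G\times\calu_k$ both have positive $j$-score at $(y,x)$,
  then $U=U'$ and $\fold{V_U}(ga_U,g'a_U)<(\beta,\eta)$.
\end{lemma}

\begin{proof}
  Write $\sigma:=\sigma_j(y,x)$. We have $g^{-1}\sigma\in U$ and
  $g'^{-1}\sigma\in U'$. By Proposition~\ref{prop:local}\,\ref{local:near},
  $gb$ and $g'b$ are within $r$ of points $p$ and $p'$ of $\sigma$. If $j=0$,
  then $p=p'$. If $j\ge1$, then $|d(y,gb)-d(y,g'b)|<2\ell$, so
  $d(p,p')=|d(y,p)-d(y,p')|\le2\ell+2r$. In either case
  $d(gb,g'b)\le2\ell+4r\le3\ell$, that is, $q:=g^{-1}g'\in Q$. As
  $g^{-1}\sigma\in U\cap qU'$,
  Proposition~\ref{prop:markers}\,\ref{markers:sep} gives $U=U'$. Now
  Proposition~\ref{prop:local}\,\ref{local:fol} gives
  $\fold{V_U}(a_U,qa_U)<(\beta,\eta)$, and we translate by $g$.
\end{proof}

\begin{lemma}[Scores vary slowly]\label{lem:slow}
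  Suppose that one of the following holds.
  \begin{enumerate}
  \item\label{slow:G} $x=x'$, $d(y,y')\le\alpha$ and $d(y',x)\le R+L$;
  \item\label{slow:pi} $y=y'=b$ and $x'=\pi_{R'}(x)$ for some $R'\ge R$;
  \item\label{slow:rho} $y=y'=b$ and $d(x,x')<\rho$.
  \end{enumerate}
  Then for all $(g,U)$ and $j$, the $j$-scores of $(g,U)$ at $(y,x)$ and at
  $(y',x')$ differ by at most $\gamma$.
\end{lemma}

\begin{proof}
  Put $v:=gb$. We may assume that $\theta_j(d(y,v))$ or $\theta_j(d(y',v))$ is
  positive. These two numbers differ by at most $\alpha/\ell\le\gamma/2$. It
  suffices to show that $\sigma_j(y,x)$ and $\sigma_j(y',x')$ are $s$-close at
  $v$. Indeed, by Lemma~\ref{lem:close} the first factors in~\eqref{eq:score}
  then differ by at most $\kappa/s\le\gamma/2$. Let $c,c'\colon[0,1]\to X$
  parametrize the two segments with constant speed.

  \ref{slow:G} For $j=0$ the segments are equal. Let $j\ge1$. Then $v$ has
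  distance at least $T-\alpha$ from both $y$ and $y'$, and both segments have
  length at most $R+L+\alpha$. So if $c(t)$ or $c'(t)$ lies in $B_s(v)$, then
  $t\ge(T-\alpha-s)/(R+L+\alpha)$. For such $t$, \eqref{eq:convex}
  and~\eqref{eq:T} give $d(c(t),c'(t))\le(1-t)\alpha\le1/s$.

  \ref{slow:pi} We may assume $x\ne x'$, so $d(b,x)>d(b,x')\ge R$. Since
  $d(b,v)<T+10\ell=R-s$, the ball $B_s(v)$ lies in the open $R$-ball about $b$.
  This open ball contains neither $x$ nor $x'$, and $[b,x]$ and $[b,x']$
  coincide in it.

  \ref{slow:rho} By~\eqref{eq:convex}, $d(c(t),c'(t))\le1/s$ for all $t$.
\end{proof}

\subsection{Proof of Main Theorem using Propositions~\ref{prop:markers}
  and~\ref{prop:local}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $y,x\in X$. Write $w_i:=w_{k,j}(y,x)$ for $i=(k,j)$, and put
  $\Sigma:=\sum_iw_i$ and $t_i:=w_i/\Sigma$. Here $\Sigma\ge1$ by
  Lemma~\ref{lem:exist}. Let $F(y,x)$ be the non-empty set of all points
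  \[
    \big[t_0(g_0a_{U_0},V_{U_0}),\dots,t_N(g_Na_{U_N},V_{U_N})\big]
    \in J^N_\calv(G)^\wedge
  \]
  such that, for each $i=(k,j)$, the pair $(g_i,U_i)\in G\times\calu_k$ has
  $j$-score $w_i$ at $(y,x)$. The score of $(hg,U)$ at $(hy,hx)$ equals that
  of $(g,U)$ at $(y,x)$. Hence $hF(y,x)=F(hy,hx)$ for all $h\in G$.

  Let $(y,x)$ and $(y',x')$ be as in Lemma~\ref{lem:slow}. We claim that
  \begin{equation}\label{eq:claim}
    \fold{J}(z,z')<(\beta,\eta,\epsilon)
    \quad\text{for all } z\in F(y,x),\ z'\in F(y',x').
  \end{equation}
  Denote the data of $z'$ by primes. Lemma~\ref{lem:slow} gives
  $|w_i-w_i'|\le\gamma$, so
  \[
    |t_i-t_i'|\le\frac{|w_i-w_i'|}{\Sigma}
    +t_i'\,\frac{|\Sigma-\Sigma'|}{\Sigma}\le(N+2)\gamma<\epsilon.
  \]
  Suppose $t_i\ge\epsilon$, where $i=(k,j)$. Then $w_i\ge\epsilon>\gamma$. By
  Lemma~\ref{lem:slow}, $(g_i,U_i)$ has positive $j$-score at $(y',x')$. So
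  does $(g_i',U_i')$, by maximality. If instead $t_i'\ge\epsilon$, both pairs
  have positive $j$-score at $(y,x)$ for the same reason. Either way
  Lemma~\ref{lem:agree} gives $U_i=U_i'$ and
  $\fold{V_{U_i}}(g_ia_{U_i},g_i'a_{U_i})<(\beta,\eta)$. This
  proves~\eqref{eq:claim}.

  Now choose any $f(x)\in F(b,x)$ for each $x\in X$.
  Assertions~\ref{main:pi} and~\ref{main:rho} are instances
  of~\eqref{eq:claim}. For~\ref{main:G}, let $g\in M$ and $x\in B_{R+L}$. Then
  $f(gx)\in F(b,gx)$ and $gf(x)\in F(gb,gx)$. As $d(b,gb)\le\alpha$ and
  $d(gb,gx)\le R+L$, \eqref{eq:claim} applies again.
\end{proof}

\section{Markers}\label{sec:markers}

This section contains the proof of Proposition~\ref{prop:markers}. The labels
\ref{D:sub}--\ref{D:fibers} refer to Appendix~\ref{app:dim}.

\subsection{Dimension of orbit spaces}

If $A\subseteq\call$ is invariant under an open subgroup $H$ of $K$, put
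$\dim_GA:=\dim H\backslash A$. As $H$ is compact and acts isometrically,
$H\backslash A$ is a separable metric space. For an open subgroup
$H'\subseteq H$ the map $H'\backslash A\to H\backslash A$ is open with finite
fibers. By~\ref{D:open}, $\dim_GA$ therefore does not depend on $H$. Taking
$H\subseteq K\cap g^{-1}Kg$ shows $\dim_GgA=\dim_GA$ for every $g\in G$.

\begin{lemma}\label{lem:dim}\
  \begin{enumerate}
  \item\label{dim:sat} If $D\subseteq\call$ is $K$-invariant and closed in
    $GD$, then $\dim_GGD\le\dim_GD$.
  \item\label{dim:L} We have $\dim_G\call\le2n$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \ref{dim:sat} For $g\in G$ the set $KgD$ is a finite union of translates of
  $D$, because $KgK/K$ is finite. These translates are closed in $GD$ and
  invariant under a common open subgroup $H$ of $K$. Applying~\ref{D:sum} in
  $H\backslash KgD$ gives $\dim_GKgD\le\dim_GD$. As $G/K$ is countable, $GD$ is
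  a countable union of the relatively closed sets $KgD$. Now
  apply~\ref{D:sum} in $K\backslash GD$.

  \ref{dim:L} The $K$-orbits in $X\times X$ are finite, so
  $\dim K\backslash(X\times X)\le2n$ by~\ref{D:sub} and~\ref{D:open}. By
  Lemma~\ref{lem:C}, $\tau_s$ induces a continuous map
  $K\backslash C\to K\backslash(X\times X)$ with fibers of diameter at most
  $1/s$. Thus $\dim_GC\le2n$ by~\ref{D:fibers}. Apply~\ref{dim:sat} to $D=C$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:markers}}

\begin{proof}
  We construct $G$-invariant sets
  $\call=A_0\supseteq A_1\supseteq\dots\supseteq A_{2n+1}$ with
  $\dim_GA_k\le2n-k$, and collections $\calu_k$
  satisfying~\ref{markers:small}, \ref{markers:sep} and
  \begin{equation}\label{eq:step}
    C\cap A_k\subseteq A_{k+1}\cup\bigcup\nolimits_{U\in\calu_k}QU.
  \end{equation}
  Then $A_{2n+1}$ is empty, and~\ref{markers:cover} follows. The bound for
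  $A_0$ is Lemma~\ref{lem:dim}\,\ref{dim:L}.

  Let $A_k$ be given, $k\le2n$. We apply~\ref{D:sep} in $K\backslash\call$ and
  use the compactness of $C$. This gives $K$-invariant open sets
  $S_1,\dots,S_m$ covering $C$ and sets $W_i\in\calw$ such that
  \[
    S_i\subseteq KW_i,\qquad \dim_G(A_k\cap\partial S_i)\le2n-k-1.
  \]
  Put $E:=G\cdot\bigcup_i\partial S_i$ and $A_{k+1}:=A_k\cap E$.
  By~\ref{D:sum} and Lemma~\ref{lem:dim}\,\ref{dim:sat}, applied to
  $D=A_k\cap\bigcup_i\partial S_i$, we have $\dim_GA_{k+1}\le2n-k-1$. Define
  recursively
  \[
    Y_i:=S_i\setminus\bigcup\nolimits_{j<i}Q\,\overline{Y_j}.
  \]
  These sets are open because $Q$ is compact, and $K$-invariant because
  $KQ=Q$. Since $Q$ is symmetric, $Y_i\cap QY_j=\emptyset$ for all $i\ne j$.

  We show $\overline{Y_i}\subseteq Y_i\cup E$ by induction on $i$. Let
  $\lambda\in\overline{Y_i}\setminus E$. Then $\lambda\in S_i$, as
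  $\lambda\notin\partial S_i$. For $j<i$ the open set $QY_j$ misses $Y_i$, so
  it does not contain $\lambda$. By induction
  $Q\overline{Y_j}\subseteq QY_j\cup E$, hence
  $\lambda\notin Q\overline{Y_j}$. So $\lambda\in Y_i$, as claimed.
  Consequently
  \[
    S_i\subseteq Y_i\cup\bigcup\nolimits_{j<i}Q\,\overline{Y_j}
    \subseteq E\cup\bigcup\nolimits_{j\le i}QY_j.
  \]

  Let $\calu_k$ consist of the sets $U_i:=Y_i\cap W_i$.
  Then~\ref{markers:small} and~\ref{markers:sep} hold. We have
  $KU_i=Y_i\cap KW_i=Y_i$, and so $QU_i=QY_i$. Hence the last display
  gives~\eqref{eq:step}.
\end{proof}

\section{Local structure}\label{sec:local}

It remains to prove Proposition~\ref{prop:local}.

\subsection{The groups $V_H(g)$}

For a compact open subgroup $H$ of $G$ and $g\in G$ put
\[
  H(g):=\bigcap\nolimits_{i\in\IZ}g^iHg^{-i},\qquad
  V_H(g):=\langle g\rangle\cdot H(g).
\]
The group $H(g)$ is compact and normalized by $g$. If a positive power of $g$
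lies in $H$, then it lies in $H(g)$, and $V_H(g)$ is compact. Otherwise
$V_H(g)\cap H=H(g)$, so $V_H(g)$ is closed and $H(g)$ is open in it with
quotient $\IZ$. In both cases $V_H(g)\in\CVCYC$.

\begin{lemma}\label{lem:conj}
  For all $h$ in some neighborhood of $g$ there is $a\in H$ with
  $V_H(h)=aV_H(g)a^{-1}$.
\end{lemma}

\begin{proof}
  Put $p_i:=g^iH\in G/H$. Then $V_H(g)$ consists of the elements that shift
  this sequence, that is, of the $v$ for which there is $k\in\IZ$ with
  $vp_i=p_{i+k}$ for all $i$. The same holds for $V_H(h)$ and $p_i':=h^iH$. So
  it suffices to find $a\in H$ with $ap_i=p_i'$ for all $i$.

  For $m\ge1$ let $H_m$ be the compact open subgroup of $G$ consisting of the
  elements that fix $p_{-m},\dots,p_{-1}$. The finite sets $H_mp_0$ decrease
  with $m$, so they are all equal for $m\ge m_0$, say. Let $h\in gH_{m_0}$.
  Then $hp_i=p_{i+1}$ for $-m_0\le i\le-1$. As $p_0'=p_0$, we get $p_i'=p_i$
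  for $-m_0\le i\le0$.

  For $m\ge m_0$ we construct $a_m\in G$ with $a_mp_i=p_i'$ for $-m\le i\le0$,
  starting from $a_{m_0}:=e$. Given $a_m$, the element $a':=h^{-1}a_mg$ sends
  $p_i$ to $p_i'$ for $-m-1\le i\le-1$. In particular $a'\in H_{m_0}$. Since
  $H_{m_0}p_0=H_{m+1}p_0$, there is $u\in H_{m+1}$ with $up_0=a'^{-1}p_0$.
  Then $a_{m+1}:=a'u$ is as required.

  The element $h^ma_{2m}g^{-m}$ sends $p_i$ to $p_i'$ for $|i|\le m$, and so
  lies in $H$. Any accumulation point of these elements can serve as $a$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}

\begin{proof}
  Recall that $Q=Q_t$. For $p\in X$ there is $\delta>0$ such that
  $d(p,gp)\ge2\delta$ for all $g\notin G_p$. Then $G_{p'}\subseteq G_p$
  whenever $d(p,p')<\delta$. By compactness there is a finite set $\calh$ of
  compact open subgroups such that each $G_p$ with $p\in B_r$ lies in one of
  them. By Lemma~\ref{lem:conj} and the compactness of $Q_{t+4r}$ there is a
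  finite set $\calv\subseteq\CVCYC$ such that each $V_H(g)$ with $H\in\calh$
  and $g\in Q_{t+4r}$ equals $aVa^{-1}$ for some $a\in H$ and $V\in\calv$.
  Choose $\beta$ with $d_G(e,a^{-1}qa)<\beta$ for all $q\in Q$ and all $a$ in
  the compact set $\bigcup_{H\in\calh}H$.

  Let $\eta>0$ and $\lambda\in C$. Choose a point $p\in B_{r-1}$ on $\lambda$
  and $H\in\calh$ with $G_p\subseteq H$. The stabilizer $G_\lambda$ preserves
  the orientation of $\lambda$, so it acts by translations of the parameter.
  This defines a homomorphism $G_\lambda\to\IR$. Its kernel $K_\lambda$ lies in
  $G_p$, and its image is discrete because $Gp$ meets balls in finite sets.

  If $Q\cap G_\lambda\subseteq K_\lambda$, put $g:=e$. Otherwise let
  $g\in G_\lambda$ generate $G_\lambda/K_\lambda\cong\IZ$. In that case
  $d(p,gp)\le d(p,qp)\le t+2r$ for any
  $q\in(Q\cap G_\lambda)\setminus K_\lambda$. So in both cases
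  $g\in Q_{t+4r}$. As $g$ normalizes $K_\lambda\subseteq H$, we have
  $K_\lambda\subseteq H(g)$. Therefore
  \[
    Q\cap G_\lambda\subseteq\langle g\rangle K_\lambda\subseteq V_H(g)=aVa^{-1}
  \]
  for some $a\in H$ and $V\in\calv$.

  The set $O:=\{q\in G\mid\fold{V}(a,qa)<(\beta,\eta)\}$ is open. It contains
  every $q\in Q\cap G_\lambda$, as one sees by taking $v=a^{-1}qa$ in the
  definition of $\fold{V}$. Suppose that~\ref{local:fol} fails for every
  neighborhood $W$ of $\lambda$. Then there are $q_m\in Q\setminus O$ and
  $\lambda_m\to\lambda$ with $q_m\lambda_m\to\lambda$. An accumulation point of
  the $q_m$ lies in $Q\setminus O$ and fixes $\lambda$, a contradiction.
  So~\ref{local:fol} holds for some $W$. Intersecting $W$ with the open
  neighborhood $\{\lambda'\mid u_{\lambda'}(p,p)<1\}$ of $\lambda$
  gives~\ref{local:near} as well.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

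\appendix

\section{Basics about dimension}\label{app:dim}

Let $Y$ and $Z$ be separable metric spaces. For such spaces covering dimension
and small inductive dimension agree~\cite[Thm.~1.7.7]{Engelking}, and only the
empty space has dimension $-1$. We have used the following facts.

\begin{enumerate}[label=(D\arabic*)]
\item\label{D:sub} Subspaces of $Y$ have dimension at most $\dim Y$. If
  $Y\ne\emptyset$, then $\dim(Y\times Y)\le2\dim Y$. See~\cite[Thms.~1.1.2
  and~1.5.16]{Engelking}.
\item\label{D:sum} If $Y$ is a countable union of closed subspaces of dimension
  at most $m$, then $\dim Y\le m$. See~\cite[Thm.~1.5.3]{Engelking}.
\item\label{D:sep} If $A\subseteq Y$ has dimension at most $m$, where $m\ge0$,
  then every point of $Y$ has arbitrarily small open neighborhoods $S$ with
  $\dim(A\cap\partial S)\le m-1$. See~\cite[Thm.~1.5.13]{Engelking}.
\item\label{D:open} If there is a continuous open surjection $Y\to Z$ with
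  finite fibers, then $\dim Y=\dim Z$. See~\cite[Thm.~1.12.7]{Engelking}.
\item\label{D:fibers} Let $Y$ be compact. If for every $\delta>0$ there is a
  continuous map $\varphi\colon Y\to Z$ whose fibers have diameter less than
  $\delta$, then $\dim Y\le\dim Z$.
\end{enumerate}

To see~\ref{D:fibers}, take a finite open cover $\{O_i\}$ of $Y$ and let
$\delta$ be a Lebesgue number for it. The open sets
$Z\setminus\varphi(Y\setminus O_i)$ cover $Z$. Choose an open refinement of
multiplicity at most $\dim Z+1$. Its pullback along $\varphi$ refines
$\{O_i\}$.

\begin{thebibliography}{99}

\bibitem{Bartels}
A.~Bartels.
\newblock Coarse flow spaces for relatively hyperbolic groups.
\newblock {\em Compos. Math.}, 153:745--779, 2017.

\bibitem{BL-flow}
A.~Bartels and W.~L\"uck.
\newblock Geodesic flow for CAT(0)-groups.
\newblock {\em Geom. Topol.}, 16:1345--1391, 2012.

\bibitem{BL-K}
A.~Bartels and W.~L\"uck.
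\newblock Algebraic $K$-theory of reductive $p$-adic groups.
\newblock arXiv:2306.03452, 2023.

\bibitem{BL}
A.~Bartels and W.~L\"uck.
\newblock Almost equivariant maps for td-groups.
\newblock {\em Groups Geom. Dyn.}, 20(2):713--748, 2026. arXiv:2306.00727.

\bibitem{BLR}
A.~Bartels, W.~L\"uck, and H.~Reich.
\newblock Equivariant covers for hyperbolic groups.
\newblock {\em Geom. Topol.}, 12(3):1799--1882, 2008.

\bibitem{BLW}
A.~Bartels, W.~L\"uck, and S.~Witzel.
\newblock Algebraic K-theory of completed Kac--Moody groups.
\newblock arXiv:2412.05105, 2024.

\bibitem{BH}
M.~R. Bridson and A.~Haefliger.
\newblock {\em Metric spaces of non-positive curvature}.
\newblock Springer-Verlag, Berlin, 1999.

\bibitem{CRW}
P.-E. Caprace, C.~D. Reid, and G.~A. Willis.
\newblock Limits of contraction groups and the Tits core.
\newblock {\em J. Lie Theory}, 24:957--967, 2014. Numbering as in
  arXiv:1304.6246.

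\bibitem{Engelking}
R.~Engelking.
\newblock {\em Dimension theory}.
\newblock North-Holland, Amsterdam, 1978.

\bibitem{FJ}
F.~T. Farrell and L.~E. Jones.
\newblock Isomorphism conjectures in algebraic $K$-theory.
\newblock {\em J. Amer. Math. Soc.}, 6(2):249--297, 1993.

\bibitem{KR}
D.~Kasprowski and H.~R\"uping.
\newblock Long and thin covers for flow spaces.
\newblock {\em Groups Geom. Dyn.}, 11(4):1201--1229, 2017.

\bibitem{Moeller}
R.~G. M\"oller.
\newblock Structure theory of totally disconnected locally compact groups via
  graphs and permutations.
\newblock {\em Canad. J. Math.}, 54:795--827, 2002.

\bibitem{Szabo}
G.~Szab\'o.
\newblock The Rokhlin dimension of topological $\IZ^m$-actions.
\newblock {\em Proc. Lond. Math. Soc. (3)}, 110:673--694, 2015.

\bibitem{Willis}
G.~A. Willis.
\newblock The structure of totally disconnected, locally compact groups.
\newblock {\em Math. Ann.}, 300(2):341--363, 1994.

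\end{thebibliography}

\end{document}
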